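\documentclass[12pt]{article}

\usepackage{amssymb,amsmath,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\ZG}{\mathbb{Z}[G]}
\newcommand{\Hom}{{\rm Hom}}

\begin{document}

\begin{center}
{\bf \LARGE Torsion--free hyperbolic groups\\[2mm] and the generation gap}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\bigskip
\noindent{\bf MSC}: 20F05, 20C07, 20F06, 20F67

\noindent{\bf Keywords}: generation gap, augmentation ideal, small cancellation

\begin{quote}
For each $n\geq 2$ we construct a torsion--free hyperbolic group of rank $n$ whose integral augmentation ideal is generated by two elements. We then determine every pair of values which these two numbers of generators can take for a torsion--free group.
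\end{quote}

\section{Introduction}

Let $G$ be a finitely generated group and let $I_G\subset \ZG$ be its augmentation ideal. If $g_1,\dots,g_n$ generate $G$, then $g_1-1,\dots,g_n-1$ generate $I_G$ as a left ideal. Writing $d$ for the least number of generators, we therefore have $d(I_G)\leq d(G)$. The difference is the {\sl generation gap} of $G$. It compares the number of 1--cells needed in a $K(G,1)$ with the number needed in a free resolution of $\Z$. The usual lower bounds for $d(G)$ coming from Fox calculus or twisted first homology are really lower bounds for $d(I_G)$, so they are not sharp when the gap is positive.

For finite groups the gap is well understood \cite{Grue}. It vanishes for solvable groups, whilst Cossey, Gruenberg and Kov\'acs showed in 1974 that it is unbounded on the direct powers of a non--trivial perfect group \cite{CGK}. Those examples depend on the integral representation theory of finite groups, and we know of no torsion--free example in the literature. We consider the question that this leaves:

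\medskip
{\bf Can a torsion--free group have a generation gap? If so, which pairs $(d(I_G),d(G))$ occur?}

\medskip
Some results limit what one can expect. If $I_G$ is free then so is $G$, by Stallings' theorem \cite{Stal}, and there is no gap. Avramidi and Delzant \cite{AD} have shown that when a group acts on a hyperbolic space with large minimal displacement, the ideals with few generators in its group algebra over a field are free. One dimension higher, the corresponding difference is the relation gap (see \cite{Harl} for background). Presentations with a relation gap have recently been found for virtually free groups with torsion \cite{BBMN}.

We show that $d(I_G)=1$ forces a torsion--free group to be cyclic, and that this is the only restriction. Every pair $(a,b)$ with $2\leq a\leq b$ is realized by a torsion--free hyperbolic group with a finite 2--dimensional classifying space.

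In \S2 we refine the examples of \cite{CGK}, so that one of two generators of the augmentation ideal has the form $c-1$ with $c$ a group element. In \S3 we show that any such pair of generators lifts from a finite group to a torsion--free hyperbolic group. The method is to impose a large cancellation in the group ring, modulo the ideal generated by $t-1$, where $t$ lifts $c$. Each pair of cancelling terms then need only agree up to a power of $t$, and these powers can be chosen to give a small cancellation presentation. The idea of forcing coincidences among products by reading relators off a graph goes back to Rips and Segev \cite{RS}, whose groups were placed in the setting of graphical small cancellation by Steenbock \cite{Stee}.

In \S4 we complete the list of possible pairs and give an application to the number of critical points of Morse functions.

\bigskip
We first fix some notation. Modules and ideals are left modules and left ideals unless we say otherwise. For a subgroup $H\leq G$ we write $\Delta(G/H)$ for the kernel of the augmentation map $\Z[G/H]\to\Z$. As $\ZG/\ZG I_H\cong \Z[G/H]$, we have
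$$I_G/\ZG I_H\cong \Delta(G/H).$$
If $J\subset \ZG$ is an ideal, the identities $gh-1=g(h-1)+(g-1)$ and $g^{-1}-1=-g^{-1}(g-1)$ show that $\{g\in G\mid g-1\in J\}$ is a subgroup of $G$. The vectors of a module $V$ which are fixed by $H$ are denoted $V^H$.

\section{Direct powers of $A_5$}

We need a criterion for a lattice to be cyclic. Its proof is the standard approximation argument for the complement of a subvariety of codimension two.

\begin{lem}\label{cyclic}
Let $Q$ be a finite group and let $M$ be a $\Z[Q]$--module which is free of finite rank over $\Z$. Suppose that:

i) For each prime $p$ and each simple $\F_p[Q]$--module $V$, we have $$\dim_{\F_p}\Hom_Q(M,V)\leq \dim_{\F_p}V.$$

ii) Each simple $\C[Q]$--module $V$ occurs in $\C\otimes M$ with multiplicity $m_V<\dim_\C V$.

\noindent Then $M$ is generated by one element.
\end{lem}

\begin{proof}
By i), each simple module occurs no more often in the largest semisimple quotient of $M/pM$ than in that of $\F_p[Q]$. By Nakayama's lemma, $M/pM$ is therefore cyclic for every prime $p$.

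Let $r$ be the rank of $M$, which we may assume is positive, and fix a basis over $\Z$. For a vector $u$, form the $r\times|Q|$ matrix whose columns are the $qu$, $q\in Q$. Its $r\times r$ minors $f_i(u)$ are integer polynomials in the coordinates of $u$. An element $u\in M$ generates $M/pM$ precisely when some $f_i(u)$ is prime to $p$, and it generates $M$ precisely when this holds for all $p$.

Let $Z\subset\C\otimes M$ be the common zero set of the $f_i$. An element of $\bigoplus_V V^{m_V}$ is a generator if and only if, for each $V$, its $m_V$ components in $V$ are linearly independent. When $m_V>0$ this fails in codimension $\dim V-m_V+1\geq 2$. Hence $\dim Z\leq r-2$.

Pick $u_0\in M$ outside $Z$, and let $\mathcal{P}$ be the finite set of primes dividing every $f_i(u_0)$. If the line $u_0+\C u_1$ meets $Z$, then $u_1$ lies in the image of the map
$$\C\times Z\to \C\otimes M,\qquad (s,z)\mapsto s(z-u_0).$$
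This image lies in a proper subvariety. On the other hand, by the Chinese remainder theorem, the set of $u_1\in M$ for which $u_0+u_1$ generates $M/pM$ for all $p\in\mathcal{P}$ contains a coset of a subgroup of finite index. It is therefore Zariski dense, and we may choose $u_1$ in it so that $u_0+\C u_1$ misses $Z$.

The polynomials $f_i(u_0+Xu_1)\in\Z[X]$ now have no common complex root, so the ideal which they generate contains an integer $D\neq 0$. Choose an integer $s$ with $s\equiv 1$ modulo each prime in $\mathcal{P}$, and $s\equiv 0$ modulo each other prime dividing $D$. For any of these primes $p$, the element $u_0+su_1$ generates $M/pM$ by construction. Any remaining prime does not divide $D$, so cannot divide every $f_i(u_0+su_1)$. Thus $u_0+su_1$ generates $M$.
\end{proof}

Fix $n\geq 2$ and let $F$ be the free group on $t,x_2,\dots,x_n$. Let $\alpha,\beta$ be a pair of generators of $A_5$. There are $k=60^{n-2}$ homomorphisms $F\to A_5$ with $t\mapsto\alpha$ and $x_2\mapsto\beta$. Together they define a homomorphism
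$$\pi\colon F\to Q=A_5^{\,k}.$$
Let $c=\pi(t)=(\alpha,\dots,\alpha)$ and let $C=\langle c\rangle$. The next lemma is Hall's counting argument \cite{Hall}.

\begin{lem}\label{rank}
The map $\pi$ is surjective and $d(Q)=n$.
\end{lem}

\begin{proof}
Each of the $k$ homomorphisms is surjective. No two differ by an automorphism of $A_5$, since such an automorphism would fix $\alpha$ and $\beta$. Their kernels are thus distinct normal subgroups with non--abelian simple quotients, so $\pi$ is surjective and $d(Q)\leq n$.

Composing the $k$ projections with the $120$ automorphisms of $A_5$ gives $120k$ distinct homomorphisms $Q\to A_5$. Hence $60^{d(Q)}\geq 120k>60^{n-1}$.
\end{proof}

\begin{lem}\label{finite}
The $\Z[Q]$--module $\Delta(Q/C)$ is cyclic.
\end{lem}

\begin{proof}
We check the hypotheses of Lemma \ref{cyclic}, beginning with ii). The trivial module does not occur in $\C\otimes\Delta(Q/C)$, and a non--trivial simple module $V$ occurs $\dim V^C$ times. Every coordinate of $c$ is non--trivial, so the normal closure of $c$ is $Q$. Hence $V^C\neq V$.

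For i), let $V$ be a simple $\F_p[Q]$--module. We must show that the homomorphisms $\phi\colon I_Q\to V$ with $\phi(c-1)=0$ form a space of dimension at most $\dim V$. Let $S_1,\dots,S_k$ be the factors of $Q$. Each $V^{S_i}$ is a submodule, so is either $0$ or $V$. Note also that for commuting elements $g,h\in Q$ we have
\begin{equation}\label{commute}
(g-1)\phi(h-1)=(h-1)\phi(g-1).
\end{equation}

If every factor acts trivially, then $g\mapsto\phi(g-1)$ is a homomorphism from a perfect group to an abelian one, so $\phi=0$.

Suppose next that $S_i$ is the only factor acting non--trivially. For $h$ in any other factor, (\ref{commute}) gives $\phi(h-1)\in V^{S_i}=0$. As $Q$ is generated by the other factors, $c$, and the copy $\beta_i$ of $\beta$ in $S_i$, the map $\phi$ is determined by the single vector $\phi(\beta_i-1)$.

Finally, suppose that two factors $S_i$ and $S_j$ act non--trivially. By Clifford's theorem $V$ is a sum of non--trivial simple $\F_p[S_j]$--modules. Its annihilator in $\F_p[S_j]$ is thus a finite intersection of maximal two--sided ideals, none of which is the augmentation ideal. Consequently some $e\in I_{S_j}$ acts on $V$ as the identity. For $g\in S_i$ we obtain
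$$\phi(g-1)=\phi(e(g-1))=\phi((g-1)e)=(g-1)\phi(e).$$
So if $\phi(e)=0$, then $\phi$ vanishes on $I_{S_i}$. In that case (\ref{commute}) again gives $\phi(h-1)\in V^{S_i}=0$ for $h$ in any other factor, so $\phi=0$. Thus $\phi$ is determined by the single vector $\phi(e)$.
\end{proof}

\section{Lifting to a hyperbolic group}

We use the following form of small cancellation theory. Let $\Gamma$ be a finite graph, not necessarily connected, whose edges are oriented and labelled by the generators of $F$. Each path in $\Gamma$ spells a word. The labelling is {\sl reduced} if every path without backtracking spells a reduced word. A {\sl piece} is a reduced word which is spelt by two different paths. The {\sl girth} of $\Gamma$ is the length of its shortest cycle. Let $G(\Gamma)$ be the quotient of $F$ by the normal closure of the words spelt by closed paths.

\begin{thm}[Gromov, see {\cite[Theorem 1]{Olli}} and also \cite{Grub}]\label{gromov}
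Suppose that the labelling of $\Gamma$ is reduced, that each vertex has valence at least two, and that every piece has length less than one sixth of the girth. Then $G(\Gamma)$ is torsion--free and hyperbolic. Moreover, taking as relators the words spelt by a standard basis of cycles (one for each edge outside a maximal forest) gives a presentation of $G(\Gamma)$ whose 2--complex is aspherical.
\end{thm}

For the construction, $\pi\colon F\to Q$ may be any surjection onto a finite group such that $\Delta(Q/C)$ is cyclic, where $C=\langle\pi(t)\rangle$. Choose an element of $I_Q$ which maps to a generator of $\Delta(Q/C)$, and write it as
$$\sum_{j=1}^m\epsilon_jq_j,\qquad \epsilon_j=\pm1,\quad q_j\in Q.$$
Repetitions are allowed among the $q_j$, and we may assume that $m\geq 2$.

Let $R=|Q|$. As $Q$ is finite, each $q_j$ is the image of a positive word $w_j$. Set
$$a_j=x_2^{\,jR}\,t^R\,w_j\,x_2^{\,R}.$$
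These are positive words with $\pi(a_j)=q_j$, and none is an initial segment of another. Let $T$ be the smallest subtree of the Cayley graph of $F$ containing the vertices $a_1,\dots,a_m$. The leaves of $T$ are exactly the $a_j$, and the edge of $T$ at each leaf is labelled $x_2$.

The subgroup $H=\pi^{-1}(C)$ contains $t$ and has finite index in $F$. We may therefore write
$$H=\langle t,h_1,\dots,h_s\rangle,$$
where each $h_i$ is a non--empty reduced word which neither begins nor ends with $t^{\pm1}$.

The pattern of cancellation will be given by the following graph.

\begin{lem}\label{pattern}
There is a finite connected bipartite graph $B$ of girth at least $30$, whose edges are coloured by $1,\dots,m$ so that each vertex meets exactly one edge of each colour.
\end{lem}

\begin{proof}
The free product of $m$ groups of order two is residually finite. Hence it has a normal subgroup of finite index which consists of words of even length and contains no non--trivial word of length less than $30$. Take the Cayley graph of the quotient, with generators represented by undirected edges.
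\end{proof}

Orient every edge of $B$ from one side of the bipartition to the other. Take $s$ disjoint copies $B_1,\dots,B_s$ of $B$, and mark one edge $e_i$ in each $B_i$. We assign a word $\omega_e$ to each edge $e$ of these graphs:
$$\omega_e=t^{\,l_e}\ \text{ if $e$ is unmarked},\qquad\qquad \omega_{e_i}=t^{\,l_i}\,h_i\,t^{\,l_i'}.$$
Since $\pi(h_i)\in C$, we can prescribe the residues of the exponents $l_e,l_i,l_i'$ modulo $R$ so that $\pi(\omega_e)=1$ for every edge $e$. Take an integer $L$ which exceeds both the number of edges of $T$ and the length of each $h_i$. Taking $L$ large enough, we may choose the exponents in their residue classes so that they are all distinct and all lie in the interval $(L,2L]$.

We now define $\Gamma$. For each vertex $v$ of each $B_i$ take a copy $T_v$ of the labelled tree $T$. For each edge $e$ of colour $j$ from $v$ to $v'$, attach an arc spelling $\omega_e$, running from the leaf $a_j$ of $T_v$ to the leaf $a_j$ of $T_{v'}$. Let $G=G(\Gamma)$. We use the same symbols for elements of $F$ and their images in $G$.

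\begin{lem}\label{small}
The graph $\Gamma$ satisfies the hypotheses of Theorem \ref{gromov}.
\end{lem}

\begin{proof}
Exactly one arc is attached at each leaf of each $T_v$, so no vertex has valence one. At such a leaf an edge labelled $x_2$ meets an edge labelled $t$. The words $\omega_e$ are reduced, as is the labelling of $T$. Hence the labelling of $\Gamma$ is reduced.

By a {\sl long segment} we mean one of the subarcs spelling a chosen power $t^{l_e}$, $t^{l_i}$ or $t^{l_i'}$. At each of its ends, a long segment meets just one other edge, which is not labelled $t$. Removing the interiors of the long segments leaves the trees $T_v$ and the arcs spelling the $h_i$. Each of these has fewer than $L$ edges.

Suppose that a path without backtracking runs through a long segment and contains a further edge on each side of it. Its word then contains a subword $yt^{\pm l}y'$, where $l>L$ and neither of the letters $y,y'$ is $t^{\pm1}$. The long segments have distinct lengths, so only one path spells this subword. As the labelling is reduced, a path is determined by its word and the position of any one of its vertices. Hence the word of our path is not a piece.

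A path spelling a piece therefore consists of at most one passage through a tree $T_v$ or an arc spelling some $h_i$, preceded and followed by at most one long segment. Its length is at most $2L+L+2L=5L$.

Collapsing the trees $T_v$ sends any cycle in $\Gamma$ to a closed path without backtracking in some $B_i$. So the cycle runs through at least $30$ arcs, and the girth of $\Gamma$ is greater than $30L$.
\end{proof}

\begin{lem}\label{factor}
The map $\pi\colon F\to Q$ factors through $G$.
\end{lem}

\begin{proof}
Map each $T_v$ to the Cayley graph of $Q$, sending the vertex $w$ to $\pi(w)$. The two ends of an arc of colour $j$ are both sent to $q_j$, and the word on that arc lies in the kernel of $\pi$. So the map extends to a label preserving map on $\Gamma$. Hence every closed path in $\Gamma$ spells a word in the kernel of $\pi$.
\end{proof}

Let $u=\sum_{j=1}^m\epsilon_ja_j\in I_G$.

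\begin{lem}\label{ideal}
The ideal $I_G$ is generated by $t-1$ and $u$.
\end{lem}

\begin{proof}
Let $J=\ZG(t-1)+\ZG u$. Fix $i$, and choose a label preserving map from the component of $\Gamma$ lying over $B_i$ to the Cayley graph of $G$. One exists because closed paths in $\Gamma$ spell relations of $G$. On each $T_v$ this map has the form $w\mapsto y_vw$ for some $y_v\in G$. For an edge $e$ of colour $j$ from $v$ to $v'$ we then have
$$y_{v'}a_j=y_va_j\omega_e.$$

Let $U$ be the set of initial vertices of edges of $B_i$, and $U'$ the set of terminal vertices. Write $v(e)$ for the initial vertex of an edge $e$ and $j(e)$ for its colour. The edges of each colour match $U$ bijectively with $U'$, so
$$\Big(\sum_{v'\in U'}y_{v'}-\sum_{v\in U}y_v\Big)\,u\;=\;\sum_{e\in B_i}\epsilon_{j(e)}\,y_{v(e)}\,a_{j(e)}\,(\omega_e-1).$$
The left side lies in $J$. So does each term on the right coming from an unmarked edge, as $\omega_e$ is then a power of $t$. The one remaining term is a unit multiple of $\omega_{e_i}-1$, so $\omega_{e_i}-1\in J$.

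The subgroup $\{g\in G\mid g-1\in J\}$ thus contains $t$ and each $t^{l_i}h_it^{l_i'}$. Hence it contains the image $\overline{H}$ of $H$ in $G$, and we have $\ZG I_{\overline{H}}\subset J$.

By Lemma \ref{factor}, $\overline{H}$ is the preimage of $C$ under the surjection $G\to Q$. Therefore
$$I_G/\ZG I_{\overline{H}}\;\cong\;\Delta(G/\overline{H})\;\cong\;\Delta(Q/C).$$
The element $u$ was chosen so that its image generates this module. Hence $J=I_G$.
\end{proof}

Now take $\pi\colon F\to Q$ to be the map of \S2, as Lemmas \ref{rank} and \ref{finite} permit. The group $G$ has $n$ generators and maps onto $Q$, so $d(G)=n$. Combining this with Theorem \ref{gromov} and Lemmas \ref{small} and \ref{ideal}, we obtain our main result.

\begin{thm}\label{main}
For each $n\geq2$ there is a torsion--free hyperbolic group $G$ with $d(G)=n$, whose augmentation ideal $I_G\subset\ZG$ is generated by two elements. It is the fundamental group of a finite aspherical 2--complex with one 0--cell and $n$ 1--cells.
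\end{thm}

\section{Implications for the generation gap}

The number two in Theorem \ref{main} cannot be lowered. This is a consequence of standard facts, but we include the argument.

\begin{lem}\label{one}
If $G$ is a finitely generated infinite group with $d(I_G)=1$, then $G\cong\Z$.
\end{lem}

\begin{proof}
Let $I_G=\ZG u$. If $\xi\in\ell^2(G)$ satisfies $u\xi=0$, then $(g-1)\xi=0$ for all $g\in G$. So $\xi$ is constant, and hence zero. The kernels of $u$ and of its adjoint $u^*$ on $\ell^2(G)$ have the same von Neumann dimension (see \cite[Chapter 1]{Luck}), so $u^*$ also acts injectively.

Now if $xu=0$ with $x\in\ZG$, then $u^*x^*=0$ and so $x=0$. Thus $I_G\cong\ZG$, and $G$ has cohomological dimension one. By \cite{Stal}, $G$ is free. Its abelianization is $\Z\otimes_{\ZG}I_G\cong\Z$.
\end{proof}

\begin{thm}\label{pairs}
For positive integers $a,b$ the following are equivalent:

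i) Some finitely generated torsion--free group $E$ has $d(I_E)=a$ and $d(E)=b$.

ii) Some torsion--free hyperbolic group $E$, with a finite classifying space of dimension at most two, has $d(I_E)=a$ and $d(E)=b$.

iii) Either $a=b=1$ or $2\leq a\leq b$.
\end{thm}

\begin{proof}
Clearly ii) implies i), and i) implies iii) by Lemma \ref{one}. The group $\Z$ realizes $a=b=1$, so it remains to prove ii) when $2\leq a\leq b$.

Let $G$ be the group constructed for Theorem \ref{main} with $n=b-a+2$. Let $E$ be the free product of $G$ with a free group on $z_1,\dots,z_{a-2}$. It is torsion--free and hyperbolic, and has a finite 2--dimensional classifying space. By Grushko's theorem $d(E)=b$. The ideal $I_E$ is generated by $t-1$, $u$ and the $z_i-1$, so $d(I_E)\leq a$.

For the opposite inequality, write the permutation module $\F_3^5$ of $A_5$ as $\F_3\oplus V$. Then $\dim V=4$ and $V^{A_5}=0$. As $A_5$ is perfect, Shapiro's lemma gives
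$$H^1(A_5;V)\cong H^1(A_4;\F_3)\cong\F_3.$$
So the crossed homomorphisms $A_5\to V$ form a space of dimension $5$. Let $G$ act on $V$ through a surjection $G\to A_5$, and let the $z_i$ act trivially. A crossed homomorphism on $G$ extends to $E$ with arbitrary values on the $z_i$. Crossed homomorphisms $E\to V$ correspond to module maps $I_E\to V$, so
$$4\,d(I_E)\;\geq\;\dim\Hom_E(I_E,V)\;\geq\;5+4(a-2)\;>\;4(a-1).$$
Hence $d(I_E)=a$.
\end{proof}

A Morse function on a closed manifold $M$ gives a free $\Z[\pi_1(M)]$--complex which is chain homotopy equivalent to $C_*(\tilde{M})$ and has one generator for each critical point. The least total rank of such a complex is therefore a lower bound for the number of critical points. Damian \cite{Dami} used finite groups with a generation gap to show that it need not be attained. We can now do the same without torsion.

\begin{cor}
For each $n\geq 2$ and $N\geq 6$ there is a closed smooth $N$--manifold $M$ with torsion--free hyperbolic fundamental group, and a finite free complex $D_*$ chain homotopy equivalent to $C_*(\tilde{M})$, such that every Morse function on $M$ has at least ${\rm rank}(D_*)+4(n-2)$ critical points.
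\end{cor}

\begin{proof}
Let $G$ be as in Theorem \ref{main}, and let $K$ be its aspherical 2--complex. Suppose that $K$ has $r$ 2--cells. We have exact sequences
$$0\to\ZG^r\to\ZG^n\to I_G\to0,\qquad 0\to P\to\ZG^2\to I_G\to0,$$
where the second defines $P$. Schanuel's lemma gives $P\oplus\ZG^n\cong\ZG^{r+2}$. In particular $P\to\ZG^2\to\ZG$ is a projective resolution of $\Z$, so it is chain homotopy equivalent to $C_*(\tilde{K})$.

Let $K'$ be the wedge of $K$ with $n$ 2--spheres. Then $\chi(K')=r+1$, and $C_*(\tilde{K'})$ is chain homotopy equivalent to a complex
$$\ZG^{r+2}\to\ZG^2\to\ZG$$
of total rank $r+5$.

Thicken $K'$ to an orientable $N$--dimensional handlebody with one handle for each cell, and let $M$ be its double. Then $\pi_1(M)=G$, and the handles of $M$ have indices $0,1,2$ and $N-2,N-1,N$. Since $N-2\geq4$, the handle complex of $\tilde{M}$ is the direct sum of $C_*(\tilde{K'})$ and its shifted dual. We may therefore take $D_*$ to have total rank $2(r+5)$.

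Let $f$ be a Morse function on $M$ with $c_i$ critical points of index $i$. We have $c_1\geq d(G)=n$. The Betti numbers of $M$ and $K'$ agree in degrees at most two, so the Morse inequalities give $c_2-c_1+c_0\geq r+1$. Thus
$$c_0+c_1+c_2\geq r+1+2n.$$
Applying this to $-f$ gives the same bound for $c_{N-2}+c_{N-1}+c_N$. Hence $f$ has at least $2(r+1+2n)=2(r+5)+4(n-2)$ critical points.
\end{proof}

\end{document}
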